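\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Euler scheme with discontinuous coefficients]{On the weak rate of the Euler scheme for a multidimensional diffusion with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler scheme of a uniformly elliptic diffusion in $\R^d$ whose drift and diffusion matrix are H\"older continuous except for jumps across an interface. The interface may be any proper algebraic set, or any finite union of compact smooth hypersurfaces, so that crossings, tangencies and cusps are allowed. We first prove that the scheme converges in total variation at rate $h^{\theta}$ for some $\theta>0$, where $h$ is the time step. This covers the piecewise constant diffusions of Bass and Pardoux and rank-based particle systems with unequal volatilities. We then show that no exponent is valid for all such equations, even if the matrix takes two values and the test function is smooth. The proof compares the scheme, scale by scale, with a frozen diffusion that retains the interface.
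\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $X$ be a weak solution of the $\R^d$-valued stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The matrix $a=\sigma\sigma^*$ is uniformly elliptic, and $a$ and $b$ are H\"older continuous apart from jumps across a closed set $\Gamma$. A standard example is a system of $d$ particles on the line whose drifts and volatilities depend on their ranks \cite{BFK}. There $\Gamma$ is the union of the hyperplanes $\{x_i=x_j\}$.

For $T>0$, $h=T/N$ and $t_i=ih$, the Euler scheme is given by $X^N_0=x$ and
\begin{equation}\label{euler}
X^N_t=X^N_{t_i}+b(X^N_{t_i})(t-t_i)+\sigma(X^N_{t_i})(W_t-W_{t_i}),\qquad t_i\le t\le t_{i+1}.
\end{equation}
It takes no account of $\Gamma$, and each step near $\Gamma$ may use a covariance that is wrong by a quantity of order one. We ask whether the weak error $\E_x[f(X_T)]-\E_x[f(X^N_T)]$ is nevertheless bounded by a power of $h$, either for a fixed smooth $f$ or uniformly over Borel functions with $|f|\le1$.

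For continuous diffusion matrices much is known. The order is one for smooth coefficients \cite{TT,BT,KMa}. For $\eta$-H\"older coefficients, Mikulevi\v cius and Platen \cite{MP} obtained the order $\eta/2$, and Konakov and Menozzi \cite{KMe} and Frikha \cite{Fri} gave corresponding bounds for densities. Very irregular drifts can be handled when the noise is additive, see \cite{BJ,JM} and the recent papers \cite{HLL,JM26}.

Much less is known when $a$ jumps. Chan and Stramer \cite{CS} and Yan \cite{Yan} proved weak convergence, without a rate. In dimension one, Ngo and Taguchi \cite{NT} obtained a logarithmic strong rate, Martinez and Talay \cite{MT} obtained a weak order arbitrarily close to $1/2$ for a transformed scheme, and Frikha \cite{Fri} treated a scheme that simulates the crossing of a skew interface exactly. For a single flat interface in $\R^d$, the Sobolev estimates of \cite{Kim,KK} supply the second derivatives on which the usual error analysis rests. Such estimates can fail for coefficients that are rough in two variables, see the discussion in \cite{KK}. Bass and Pardoux \cite{BP} proved uniqueness in law when $a$ is constant on each of finitely many polyhedra. We know of no previous rate for \eqref{euler} in their class, or for rank-based systems with general unequal volatilities. Some restriction on the jumps is needed, because uniqueness in law can fail for measurable $a$ when $d\ge3$ \cite{Na}.

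We prove an algebraic rate in total variation, in every dimension, for a class of interfaces much larger than the polyhedral one. We also show that the exponent can be arbitrarily small.

Our starting point is the idea of \cite{Fri}: one compares the diffusion and its scheme with a process in which the regular part of the coefficients is frozen and the drift is dropped, \emph{while the interface is kept}. In \cite{Fri} this process is a skew Brownian motion, and its explicit density leads to a parametrix series. Here it is a diffusion whose matrix is constant on each of a family of cones, and no such density is available. We replace the series by a comparison of two exponents of the frozen process. Roughly speaking, the process returns at most $r^{-\gamma_0}$ times to the $r$-neighbourhood of the most singular part of $\Gamma$, and each visit contributes an error of at most $r^{\gamma}$. A spectral gap gives $\gamma>\gamma_0$. The less singular parts of $\Gamma$ are handled by induction on the order of vanishing of a defining function.

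Several tools come from elsewhere. The use of the Krein--Rutman theorem on the sphere is due to Bass and Pardoux \cite{BP}. Deducing regularity from a Liouville theorem by rescaling follows \cite{AL,Si}. Freezing the coefficients on a short final time interval, in order to reach irregular test functions, follows \cite{FP}. Our example is inspired by Safonov's solutions with small H\"older exponent \cite{Sa}.

Section \ref{sec:ass} lists the assumptions and Section \ref{sec:main} states the results. They are proved in Section \ref{sec:proofs}, using three technical lemmas collected in Section \ref{sec:app}.

\subsection{Assumptions and notations}\label{sec:ass}
Fix $\Lambda,L\ge1$, $\eta\in(0,1]$ and an integer $n\ge0$. Let $\mathcal S_\Lambda$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $\Gamma\subset\R^d$ be closed.

\begin{trivlist}
\item[\textbf{(HE)}] The functions $\sigma$ and $b$ are Borel, $a(x)\in\mathcal S_\Lambda$ and $|b(x)|\le\Lambda$ for all $x$.
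\item[\textbf{(HR)}] If the segment $[x,x']$ does not meet $\Gamma$, then
$$|a(x)-a(x')|+|b(x)-b(x')|\le L|x-x'|^\eta.$$
\item[\textbf{(HG$_n$)}] There is $F\in C^{n+1}(\R^d)$, with all derivatives of order $0,\dots,n+1$ bounded by $L$, such that $F=0$ and $\mu_n\ge1/L$ on $\Gamma$. Here
$$\mu_i(x):=\max_{|\alpha|\le i}|\partial^\alpha F(x)|.$$
\end{trivlist}

Assumption (HG$_0$) means that $\Gamma=\emptyset$. Under (HG$_n$), the set $\Gamma$ is covered by the $C^1$ hypersurfaces $\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\ne0\}$, $|\alpha|<n$, so it is Lebesgue null.

We write $B(x,r)$ for a closed ball and $B_r=B(0,r)$. The norms $\|\cdot\|_{C^\beta}$ and $\|\cdot\|_{\Lip}$ include the supremum norm. Constants $C,c>0$ may change from line to line and never depend on $h$ or on the starting point.

On $C(\R_+,\R^d)$, with canonical process $X$, let $\mathcal M_x$ be the set of laws under which $X$ is a martingale with $X_0=x$ and $d\langle X\rangle_t=A_t\,dt$, $A_t\in\mathcal S_\Lambda$. For $\eps\ge0$, let $\mathcal P^\eps_x$ consist of the laws in $\mathcal M_x$ under which, for almost every $(t,\omega)$,
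\begin{equation}\label{adm}
\dist(X_t,\Gamma)>\eps\quad\Longrightarrow\quad|A_t-a(X_t)|\le\eps .
\end{equation}
Within distance $\eps$ of $\Gamma$, the covariance is thus an arbitrary adapted elliptic matrix.

\section{Main results}\label{sec:main}
We first check that (HG$_n$) holds, for some $n$ and $L$, in the announced cases.

Let $\Gamma$ be a closed subset of the zero set of a polynomial $P\neq0$ of degree $n$. Put $\mathcal N=(\sum_\alpha(\partial^\alpha P)^2)^{1/2}$, which is bounded away from zero, and $F=P/\mathcal N$. The derivatives of $P$ and $\mathcal N$ are $O(\mathcal N)$, so those of $F$ are bounded. Leibniz's rule for $P=\mathcal NF$ gives $\mathcal N\le C\mathcal N\mu_n$, as required.

Next, let $\Gamma$ be compact, and suppose that some smooth function vanishes to a finite positive order at each point of $\Gamma$. Multiplying it by a cutoff gives (HG$_n$), by compactness. This applies to compact subsets of the zero set of a nonzero analytic function. Since orders of vanishing add under products, it also applies to any finite union of compact smooth hypersurfaces without boundary. No transversality is needed.

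\begin{thm}[Algebraic rate in total variation]\label{thm:tv}
Under \textup{(HE)}, \textup{(HR)} and \textup{(HG$_n$)}, equation \eqref{sde} has a weak solution, unique in law. There exist $\theta=\theta(d,\Lambda,L,\eta,n)>0$ and $C$, depending on the same quantities and on $T$, such that for all $N\ge1$, $x\in\R^d$, $t_i\in[T/2,T]$ and all bounded Borel $f$,
$$
\big|\E_x[f(X_{t_i})]-\E_x[f(X^N_{t_i})]\big|\le C\|f\|_\infty\,h^\theta .
$$
\end{thm}

The second result shows that $\theta$ has no universal positive lower bound.

\begin{thm}[No universal order]\label{thm:low}
Let $T,\theta>0$ and $\Gamma=\{(x',x'')\in\R^2\times\R^2:|x'|=|x''|\}$. There are a diagonal, uniformly elliptic $\sigma$ on $\R^4$, constant on each side of $\Gamma$, a function $f\in C_c^\infty(\R^4)$ and $c>0$ such that, with $b=0$ and for all large $N$,
$$
\sup_{x\in\R^4}\ \max_{t_i\in[T/2,T]}\big|\E_x[f(X_{t_i})]-\E_x[f(X^N_{t_i})]\big|\ge c\,h^\theta .
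$$
\end{thm}

Theorem \ref{thm:tv} is derived from a stability estimate in which no particular scheme appears.

\begin{thm}[Stability of the martingale problem]\label{thm:stab}
Assume \textup{(HE)}, \textup{(HR)}, \textup{(HG$_n$)} and $b=0$. There exist $\theta=\theta(d,\Lambda,L,\eta,n)\in(0,1]$ and $C$, depending also on $T$, such that for all $\eps\in[0,1]$, $x\in\R^d$, $t\le T$ and $\P,\P'\in\mathcal P^\eps_x$,
$$
|\E[\varphi(X_t)]-\E'[\varphi(X_t)]|\le C\|\varphi\|_{\Lip}\,\eps^\theta .
$$
\end{thm}

\begin{rem}
Taking for $P$ a product of affine functions, Theorem \ref{thm:tv} covers the polyhedral partitions of \cite{BP}, with H\"older rather than constant coefficients on each cell. In particular it applies to
$$dX^i_t=\sum_{k=1}^d\mathbf 1_{\{X^i_t\text{ has rank }k\}}\big(b_k(X_t)\,dt+\sigma_k(X_t)\,dW^i_t\big),$$
where $b_k,\sigma_k$ are bounded and H\"older continuous, $\inf\sigma_k>0$, and ties are broken by the index. No condition excluding triple collisions is needed.
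\end{rem}

\begin{rem}
The exponent in Theorem \ref{thm:tv} comes from a compactness argument and is not explicit. We do not determine the best exponent for a given equation. Theorem \ref{thm:low} concerns the error uniformly in the starting point, as does Theorem \ref{thm:tv}.
\end{rem}

\section{Proofs of Theorems \ref{thm:tv}, \ref{thm:low} and \ref{thm:stab}}\label{sec:proofs}
Until further notice $b=0$. We begin by recalling the standard facts that will be used.

\smallskip
\noindent(P1) Under any $\P\in\mathcal M_x$,
$$\P\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\le2d\,e^{-r^2/(2d\Lambda t)},$$
and $\E\sup_{s\le\tau}|X_s-x|^2\le4d\Lambda\E\tau$ for every stopping time $\tau$. The mean exit time from a ball of radius $r$, or from a slab of width $2r$, is at most $\Lambda r^2$.

\smallskip
\noindent(P2) Under any $\P\in\mathcal M_x$, the process spends zero time in each Lebesgue null set. The martingale problem for any Borel $\mathcal S_\Lambda$-valued matrix has a solution \cite[Ch.~2]{Kr}. In particular $\mathcal P^0_x$ is nonempty and is the set of solutions for $a$ started at $x$. The process stays in any given tube around a continuous path from $x$ with positive probability \cite[\S I.8]{Ba}. Finally, by \cite{KS}, if $x\in B(x_0,r/2)$ and $K\subset B(x_0,r/2)$ is compact with $|K|\ge\frac13|B_{r/2}|$, then $X$ hits $K$ before leaving $B(x_0,r)$ with probability at least $p(d,\Lambda)>0$.

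\smallskip
\noindent(P3) Condition \eqref{adm} has the form $A_t\in\mathcal A(X_t)$, where $\mathcal A$ has compact convex values and a closed graph. Hence $\mathcal P_x^\eps$ is compact and $x\mapsto\mathcal P^\eps_x$ has a closed graph. These families are stable under conditioning and pasting at stopping times, and the dynamic programming principle holds; see \cite[Ch.~6, 12]{SV} and \cite{ENJ}. We also use the following form of the closure property. Let $a^0$ be $\mathcal S_\Lambda$-valued and continuous on an open set $O$ of full measure. Let $\P_j\in\mathcal M_{x_j}$ with $x_j\to x$. Suppose that, for each compact $K\subset O$, the essential supremum of $|A_t-a^0(X_t)|\mathbf 1_K(X_t)$ under $dt\otimes\P_j$ tends to zero. Then $(\P_j)$ is tight and its limit points solve the martingale problem for $a^0$ from $x$.

\smallskip
\noindent(P4) If two probability measures differ by at most $\delta\|\varphi\|_{\Lip}$ on Lipschitz functions, they differ by at most $C\delta^\beta\|\varphi\|_{C^\beta}$ on $\beta$-H\"older functions. This follows by mollifying at scale $\delta$.

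\smallskip
We call a locally bounded Borel function $u$ \emph{$\kappa$-harmonic} in an open set $O$ if, for each $x\in O$, there is $\P_x\in\mathcal M_x$ such that
$$|u(x)-\E_x[u(X_\tau)]|\le\kappa\,\E_x\tau$$
for all stopping times $\tau$ not exceeding the exit time from a closed ball contained in $O$. By Lemma \ref{lem:holder}, such functions are locally H\"older continuous with an exponent $\beta=\beta(d,\Lambda)\in(0,1)$.

For $q:\R_+\times\R^d\to\R$ with $\|q\|_{\Lip}\le1$, define
\begin{equation}\label{value}
U^+(t,x)=\max_{\P\in\mathcal P^\eps_x}\E\int_0^\infty e^{-v}q(t+v,X_v)\,dv .
\end{equation}
Define $U^-$ with a minimum instead, and put $w=U^+-U^-\ge0$. The functions $U^\pm$ are bounded by $1$ and are $1$-Lipschitz in $t$. By (P3), an optimal law $\P^\pm\in\mathcal P_x^\eps$ satisfies, for every stopping time $\tau$,
\begin{equation}\label{dpp}
U^\pm(t,x)=\E^\pm\Big[\int_0^\tau e^{-v}q(t+v,X_v)\,dv+e^{-\tau}U^\pm(t+\tau,X_\tau)\Big].
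\end{equation}
It follows that
\begin{equation}\label{almost}
|U^\pm(t,x)-\E^\pm[U^\pm(t,X_\tau)]|\le3\,\E^\pm\tau .
\end{equation}
Thus $U^\pm(t,\cdot)$ is $3$-harmonic in $\R^d$, and $\|U^\pm(t,\cdot)\|_{C^\beta}\le C(d,\Lambda)$.

\subsection{The frozen diffusion}\label{sec:frozen}
Let $H\neq0$ be a homogeneous polynomial of degree $n\ge1$. Let $a^0$ be $\mathcal S_\Lambda$-valued, constant on each connected component of $\{H\ne0\}$, and equal to the identity on $\{H=0\}$. Set
$$S=\{\xi\in\R^d:\ \partial^\alpha H(\xi)=0\ \text{ for all }|\alpha|=n-1\}.$$
The functions $\partial^\alpha H$ in this definition are linear forms, not all zero. So $S$ is a subspace, of codimension $k\ge1$. For $\zeta\in S$, the polynomial $\partial_\zeta H$ is homogeneous of degree $n-1$, and its derivatives of that order are $\partial^\alpha H(\zeta)=0$. Hence $\partial_\zeta H=0$.

Write $x=(y,z)\in S^\perp\times S$ and $X=(Y,Z)$. Then $H$ and $a^0$ depend only on $y$, and $a^0$ is invariant under dilations. For $R\geq0$ let $\tau_R=\inf\{t:|Y_t|=R\}$. Let $\mathcal L$ be the space of constant functions if $k\ge2$, and of affine functions if $k=1$.

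\begin{prop}\label{prop:frozen}
Suppose that Theorem \ref{thm:stab} holds under \textup{(HG$_{n-1}$)}, in all dimensions and for all values of the constants. Then the martingale problem for $a^0$ has a unique solution $\P^0_x$ from each $x$. Moreover, there are $c>0$ and $0\le\gamma_0<\gamma$, with $\gamma<1$ if $k\ge2$ and $\gamma=3/2$ if $k=1$, such that:
\begin{enumerate}
\item[(i)] $\P^0_x(\tau_{2^i}<\tau_0)\ge c\,2^{-i\gamma_0}$ for $|y|=1$ and $i\ge1$;
\item[(ii)] if $u$ is continuous, $|u(x)|\le C(1+|x|^\gamma)$ and $u(x)=\E^0_x[u(X_t)]$ for all $t$ and $x$, then $u\in\mathcal L$.
\end{enumerate}
\end{prop}

\begin{proof}
The component $Y$ solves the autonomous martingale problem in $\R^k$ for the block $a^0_{yy}$. If $k=1$, this problem is well posed by time change, and (i) holds with $\gamma_0=1$ by optional stopping. In Steps 1 and 2 we assume $k\ge2$.

\medskip
\noindent$\bullet$ \emph{Step 1: The spectral gap.}
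At each $y\ne0$, some derivative of $H$ of order $n-1$ is nonzero. By Lemma \ref{lem:loc}, after an affine change of variable, $a^0_{yy}$ agrees near $y$ with a matrix satisfying (HE), (HR) and (HG$_{n-1}$). The martingale problem for that matrix is well posed: the hypothesis with $\eps=0$ gives uniqueness of the marginals from every starting point, hence of the law \cite[\S6.2]{SV}. By localization \cite[\S6.6]{SV}, the law of $Y$ up to $\tau_0$ is unique.

On the unit sphere $\Sigma$ of $\R^k$ we may therefore define
$$Q\phi(y)=\E_y[\phi(Y_{\tau_2}/2);\ \tau_2<\tau_0],\qquad\phi\in C(\Sigma).$$
The right-hand side is $0$-harmonic in $\{0<|y|<2\}$, so $Q$ is a compact operator on $C(\Sigma)$ by Lemma \ref{lem:holder}. This punctured ball is connected. Hence, by the support property in (P2), $Q\phi>0$ everywhere if $\phi\ge0$ and $\phi\not\equiv0$.

The Krein--Rutman theorem \cite{KR} now provides $\lambda\in(0,1]$, a continuous $\psi>0$, a finite measure $\nu$ of full support, and $\lambda_1<\lambda$, such that $Q\psi=\lambda\psi$, $\nu Q=\lambda\nu$, $\nu(\psi)=1$ and
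\begin{equation}\label{gap}
\|Q^i\phi-\lambda^i\nu(\phi)\psi\|_\infty\le C\lambda_1^i\|\phi\|_\infty .
\end{equation}
Take $\phi(y)=|y_1|$. The absolute value of the first coordinate of $Y$ is a submartingale, so $\phi\le2Q\phi$. The inequality is strict where $y_1=0$. Integrating against $\nu$ gives $\lambda>1/2$, and we may increase $\lambda_1$ so that $\lambda_1>1/2$.

Define $\gamma_0$ by $\lambda=2^{-\gamma_0}$ and choose $\gamma$ with $\lambda_1<2^{-\gamma}<\lambda$. Then $\gamma_0<\gamma<1$. By scaling and conditioning,
$$\P_y(\tau_{2^i}<\tau_0)=Q^i1(y)\ge\lambda^i\,\frac{\min\psi}{\max\psi},$$
which is (i).

\medskip
\noindent$\bullet$ \emph{Step 2: Uniqueness for $Y$.}
Consider \eqref{value} for the matrix $a^0_{yy}$ and the interface $\{H=0\}$, with $\eps=0$ and $q$ independent of time. Let $u$ be either $U^+$ or $U^-$, and set $\phi_i(y)=u(2^{-i}y)-u(0)$ on $\Sigma$. Apply \eqref{almost} at $2^{-i-1}y$ with $\tau=\tau_{2^{-i}}\wedge\tau_0$. This gives
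$$\|\phi_{i+1}-Q\phi_i\|_\infty\le C4^{-i}.$$
Since $\sum_i(4\lambda)^{-i}<\infty$, it follows from \eqref{gap} that $\lambda^{-i}\phi_i$ converges uniformly to a multiple of $\psi$. Next apply \eqref{almost} at the origin with $\tau=\tau_{2^{-i}}$. It shows that the mean of $\phi_i$ under some probability measure on $\Sigma$ is $O(4^{-i})$. As $\min\psi>0$, the multiple is zero. Therefore
$$|w(0)-w(y)|=o(\lambda^i)\qquad\text{for }|y|=2^{-i}.$$

On the other hand, \eqref{dpp} and uniqueness up to $\tau_0$ give $w(y)=w(0)\E_y[e^{-\tau_0}]$. By (P1) and (i), for $|y|=2^{-i}$,
$$1-\E_y[e^{-\tau_0}]\ge c\,\P_y(\tau_1<\tau_0)\ge c\lambda^i.$$
Hence $w(0)=0$, and so $w\equiv0$. The resolvent with parameter $1$ is thus the same for all solutions. By scaling, the same holds for every positive parameter. This determines the marginals from every starting point, and hence the law of $Y$.

\medskip
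\noindent$\bullet$ \emph{Step 3: Uniqueness for $X$.}
Let $k\ge1$. Any solution can be written as
$$dZ=a^0_{zy}(a^0_{yy})^{-1}(Y)\,dY+\big(a^0_{zz}-a^0_{zy}(a^0_{yy})^{-1}a^0_{yz}\big)^{1/2}(Y)\,dB,$$
where $B$ is a Brownian motion with $\langle B,Y\rangle=0$. Let $g$ be a deterministic step function with compact support. Under the measure with density $\exp(\int g\,dB-\frac12\int|g|^2dt)$, the process $Y$ solves the same martingale problem, so it has the same law. These densities are total in $L^2(\sigma(B))$. Hence $B$ is independent of $Y$, and the law of $(Y,Z)$ is determined.

\medskip
\noindent$\bullet$ \emph{Step 4: The Liouville property.}
Let $u$ be as in (ii). By the Markov property, $u(X_t)$ is a martingale under each $\P^0_x$. For $\zeta\in S$, the same holds for $\delta_\zeta u=u(\cdot+\zeta)-u$, by translation invariance and uniqueness. Lemma \ref{lem:holder} gives $\sup_{B_R}|\delta_\zeta u|=O(R^{\gamma-\beta})$ as $R\to\infty$. Repeating the argument until the exponent is negative, we find $\delta_\zeta^{\,l}u=0$ for some $l$. So $i\mapsto u(x+i\zeta)$ is a polynomial on $\mathbb Z$, and its degree is at most $\gamma$.

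If $k\ge2$, this degree is zero and $u$ depends only on $y$. We may assume $u(0)=0$. Set $\phi_i=u(2^i\,\cdot)|_\Sigma$. Optional stopping gives $\phi_0=Q^i\phi_i$, so $\nu(\phi_0)=\lambda^i\nu(\phi_i)$. By \eqref{gap},
$$\|\phi_0-\nu(\phi_0)\psi\|_\infty\le C\lambda_1^i2^{i\gamma}\longrightarrow0 .$$
Since $\E^0_0[\phi_0(Y_{\tau_1})]=u(0)=0$ and $\psi>0$, we get $\phi_0=0$. Applying this to the dilations of $u$ gives $u\equiv0$.

If $k=1$, then $\delta_\zeta^2u=0$ for all $\zeta\in S$. By continuity, $u=u_0(y)+u_1(y)\cdot z$. A continuous function of the scalar martingale $Y$ which is a martingale from every starting point is affine, by optional stopping on intervals. This applies to $\delta_\zeta u=u_1(y)\cdot\zeta$, so $u_1$ is affine. The growth bound with $\gamma<2$ forces $u_1$ to be constant. The same remark then applies to $u_0=u-u_1\cdot z$, and $u$ is affine.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
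\mbox{}

\medskip
\noindent$\bullet$ \emph{Strategy of proof.}
We argue by induction on $n$. For $n=0$ the matrix $a$ is H\"older continuous on $\R^d$. If $\varphi\in C_b^3$, the backward equation with terminal value $\varphi$ has a solution $u$ with $\|D^2u\|_\infty\le C\|\varphi\|_{C^3}$, by the Schauder estimates \cite{Frd}. It\^o's formula gives $|\E[\varphi(X_t)]-u(0,x)|\le C\eps\|\varphi\|_{C^3}$ for $\P\in\mathcal P^\eps_x$. Mollifying a Lipschitz function at scale $\eps^{1/3}$ yields the theorem with $\theta=1/3$.

Let now $n\ge1$, and assume the theorem under (HG$_{n-1}$). We shall prove that
\begin{equation}\label{goal}
m:=\sup_{t,x}w(t,x)\le C\eps^{\theta},\qquad 0<\eps\le1,
\end{equation}
uniformly over $a$, $\Gamma$, $F$ and $q$ with the given constants.

This is enough. Indeed, let $\|\varphi\|_{\Lip}\le1$, $t\le T$ and $\delta\in(0,1]$. Let $\chi$ be the triangular probability density on $[t,t+\delta]$. The function $q(v,x)=c\,\delta^2e^v\chi(v)\varphi(x)$ has $\|q\|_{\Lip}\le1$ for a suitable $c=c(T)$. So \eqref{goal} and (P1) give
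$$|\E[\varphi(X_t)]-\E'[\varphi(X_t)]|\le C(\delta^{-2}\eps^\theta+\delta^{1/2}),$$
and we take $\delta=\eps^{2\theta/5}$. The case $\eps=0$ follows because $\mathcal P^0_x\subset\mathcal P^\eps_x$.

To prove \eqref{goal}, we bound $m-w$ from above and from below near a point where $w$ is almost maximal.

\medskip
\noindent$\bullet$ \emph{Step 1: The error away from the most singular points.}
Let $\theta_0$ be the exponent given by the induction hypothesis for the constant $\tilde L$ of Lemma \ref{lem:loc}, and put $\theta'=\beta\theta_0$. Define $s$, $r$ and $\Delta$ by
$$\eps=s^{1+5/\theta'},\qquad s=r^{n+1},\qquad\Delta=s^3 .$$
We may assume that $\eps$ is small. Note that $\eps\le s^2\le r^4$. Set
$$G=\{x:\mu_{n-1}(x)\ge s\}\cup\{x:\dist(x,\Gamma)\ge s\}.$$

Fix $x\in G$, and let $\rho=s/(4\sqrt dL)$, $\tilde a$ and $\tilde\Gamma$ be as in Lemma \ref{lem:loc}. Under $\P\in\mathcal P^\eps_x$, the process $(X_{\rho^2t}-x)/\rho$ satisfies \eqref{adm} for $(\tilde a,\tilde\Gamma,\eps/\rho)$ until it reaches $\partial B_{1/2}$. From that time on, replace it by a solution for $\tilde a$. By (P1), this changes the path before the rescaled time $\Delta/\rho^2\le1$ with probability at most $Ce^{-c/s}$. The induction hypothesis and (P4) therefore give, for $\P,\P'\in\mathcal P_x^\eps$ and $t\le\Delta$,
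$$|\E[\varphi(X_t)]-\E'[\varphi(X_t)]|\le C\big((\eps/\rho)^{\theta'}+e^{-c/s}\big)\|\varphi\|_{C^\beta}\le Cs^5\|\varphi\|_{C^\beta}.$$

In \eqref{dpp} with $\tau=\Delta$, we can thus replace both $\P^+$ and $\P^-$ by any $\P\in\mathcal P^\eps_x$, at a cost $Cs^5$. Subtracting,
$$w(t,x)\le e^{-\Delta}\E[w(t+\Delta,X_\Delta)]+Cs^5,\qquad x\in G .$$
Let $\vartheta$ be the first time in $\{0,\Delta,2\Delta,\dots\}$ at which $X\notin G$. We iterate up to $\vartheta$ by conditioning. The discounted errors add up to at most $Cs^5/(1-e^{-\Delta})\le Cs^2$. Since $w\le m$, we obtain
\begin{equation}\label{key}
m\,\E[1-e^{-\vartheta}]\le m-w(t,x)+Cr^4
\end{equation}
for all $t$, $x$ and $\P\in\mathcal P^\eps_x$.

\medskip
\noindent$\bullet$ \emph{Step 2: Freezing.}
Suppose that \eqref{goal} fails for every choice of $C$ and $\theta$. Then there is a sequence of data, indexed by $j$, with $m_j>j\eps_j^{1/j}$. As $m_j\le2$, we have $\eps_j\to0$. We will find $C,\theta''>0$ such that $m_j\le Cr_j^{\theta''}$ along a subsequence. Since $r_j$ is a fixed power of $\eps_j$, this will be a contradiction. From here to the end of Step 5, constants may depend on the sequence but not on $j$.

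Choose $(v_j,x_j)$ with $w_j(v_j,x_j)\ge m_j-\eps_j$. If $B(x_j,r_j)\subset G_j$, then $\E[1-e^{-\vartheta}]\ge cr_j^2$ from $x_j$ by (P1), and \eqref{key} gives $m_j\le Cr_j^2$. We may therefore assume that $B(x_j,r_j)$ contains a point outside $G_j$ for every $j$. We take that point as the origin. Then $|x_j|\le r_j$, $\dist(0,\Gamma_j)<s_j$, and the derivatives of $F_j$ at $0$ of order less than $n$ are smaller than $s_j$. By (HG$_n$), some derivative of order $n$ at $0$ is at least $1/(2L)$ in absolute value, for large $j$. Along a subsequence, the Taylor terms of degree $n$ of $F_j$ at $0$ converge to a homogeneous polynomial $H\ne0$.

Call $(\rho_j)$ a \emph{scale sequence} if $\rho_j\ge r_j$ and $\rho_j\to0$. We allow it to be defined only along a subsequence. Since $s_j/\rho_j^n\le r_j$, Taylor's formula gives, for every scale sequence,
\begin{equation}\label{taylor}
\rho_j^{-n}F_j(\rho_j\,\cdot)\longrightarrow H\quad\text{in }C^{n-1}_{\rm loc}(\R^d).
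\end{equation}

Pick a point $\xi_D$ in each component $D$ of $\{H\ne0\}$. After a further extraction, $a_j(r_j\xi_D)$ converges for each $D$. Let $a^0$ be equal to this limit on $D$. We claim that, for every scale sequence,
\begin{equation}\label{aconv}
a_j(\rho_j\,\cdot)\longrightarrow a^0\quad\text{locally uniformly on }\{H\ne0\}.
\end{equation}
For large $j$, the function $F_j$ has no zero on the segment $[r_j\xi_D,\rho_j\xi_D]$. Otherwise \eqref{taylor}, applied to an intermediate scale sequence, would give $H(\xi_D)=0$. So (HR) yields \eqref{aconv} at $\xi_D$. The points of a compact subset of $D$ can be joined to $\xi_D$ by polygonal lines with a bounded number of segments, lying in a larger compact subset of $D$. For large $j$ these lines avoid $\Gamma_j/\rho_j$, by \eqref{taylor}. Now (HR) gives \eqref{aconv}.

We use the notation of Section \ref{sec:frozen} for this pair $(H,a^0)$. Every scale sequence has the following two properties.
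\begin{enumerate}
\item[(a)] If $\xi_j\to\xi$ and $\P_j\in\mathcal P^{\eps_j}_{\rho_j\xi_j}$, the law of $(X_{\rho_j^2t}/\rho_j)_{t\geq0}$ under $\P_j$ converges to $\P^0_\xi$.
\item[(b)] If $K\subset\R^d\setminus S$ is compact, then $\rho_jK\subset G_j$ for large $j$.
\end{enumerate}
Property (a) follows from \eqref{taylor}, \eqref{aconv}, $\eps_j/\rho_j\to0$, (P3) and the uniqueness in Proposition \ref{prop:frozen}. For (b), \eqref{taylor} and the definition of $S$ give $\max_{|\alpha|=n-1}|\partial^\alpha F_j|\ge c_K\rho_j\ge s_j$ on $\rho_jK$.

\medskip
\noindent$\bullet$ \emph{Step 3: Upper bound near the maximum.}
Put $\ex(u,\rho)=\min_{\ell\in\mathcal L}\sup_{B_\rho}|u-\ell|$. Let $u_j=U_j^+(v_j,\cdot)$; the argument for $U_j^-$ is identical. We claim that
$$K_j:=\sup_{\rho\ge r_j}\rho^{-\gamma}\ex(u_j,\rho)$$
is bounded in $j$.

Suppose that $K_j\to\infty$ along a subsequence. Choose $\rho_j\ge r_j$ with $\ex(u_j,\rho_j)\ge\frac12K_j\rho_j^\gamma$. Since $|u_j|\le1$, this is a scale sequence. Let $\ell_j$ attain the minimum on $B_{\rho_j}$, and set
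$$\hat u_j(\xi)=\frac{(u_j-\ell_j)(\rho_j\xi)}{K_j\rho_j^\gamma}.$$
Then $\sup_{B_1}|\hat u_j|=\ex(\hat u_j,1)\in[\frac12,1]$, and $\ex(\hat u_j,R)\le R^\gamma$ for $R\ge1$. The best approximations of $\hat u_j$ on $B_{2^i}$ and $B_{2^{i+1}}$ differ by at most $C2^{i\gamma}$ on $B_{2^i}$. The elements of $\mathcal L$ have degree less than $\gamma$, so summing over $i$ gives
$$|\hat u_j(\xi)|\le C(1+|\xi|^\gamma).$$

Affine functions of $X$ are martingales. Hence $\hat u_j$ satisfies \eqref{almost} under the rescaled optimal laws, with the constant $3$ replaced by $3\rho_j^{2-\gamma}/K_j\to0$. By Lemma \ref{lem:holder}, a subsequence converges locally uniformly to a function $\hat u$. Property (a), the growth bound and (P1) give $\hat u(\xi)=\E^0_\xi[\hat u(X_t)]$ for all $t$ and $\xi$. By Proposition \ref{prop:frozen}(ii), $\hat u\in\mathcal L$. This contradicts $\ex(\hat u,1)\ge\frac12$ and proves the claim.

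Consequently $g_j=m_j-w_j(v_j,\cdot)$ is within $Cr_j^\gamma$ of an affine function $\ell$ on $B_{3r_j}$. We have $g_j\ge0$ and $g_j(x_j)\le\eps_j$. For $x\in B_{r_j}$, the point $2x_j-x$ lies in $B_{3r_j}$, so
$$\ell(x)=2\ell(x_j)-\ell(2x_j-x)\le2\eps_j+Cr_j^\gamma.$$
We conclude that
\begin{equation}\label{upper}
m_j-w_j(v_j,x)\le Cr_j^\gamma,\qquad x\in B_{r_j}.
\end{equation}

\medskip
\noindent$\bullet$ \emph{Step 4: Lower bound by chaining.}
Fix $\gamma'\in(\gamma_0,\gamma)$. By Proposition \ref{prop:frozen}(i), there is $R\ge2$, a power of $2$, such that $\P^0_\xi(\tau_{2R}<\tau_0)>2R^{-\gamma'}$ whenever $\xi=(y,z)$ has $|y|=1$. By (P1), there is then $M$ such that, for these $\xi$,
\begin{equation}\label{escape0}
\P^0_\xi\Big(\tau_{2R}<\tau_0,\ \sup_{t\le\tau_{2R}}|Z_t-Z_0|<M\Big)>R^{-\gamma'}.
\end{equation}
Let $\mathcal K=\{(y,z):|y|=1,\ |z|\le M\}$. We claim that there is $\rho_*>0$ such that, for all large $j$, all $\rho\in[r_j,\rho_*]$, $x\in\rho\mathcal K$ and $\P\in\mathcal P_x^{\eps_j}$,
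\begin{equation}\label{escape}
\P\big(X\text{ hits }R\rho\mathcal K\text{ and stays in }G_j\text{ until then}\big)\ge R^{-\gamma'}.
\end{equation}

If not, \eqref{escape} fails along a scale sequence $\rho_j$, with starting points $\rho_j\xi_j$ such that $\xi_j\to\xi\in\mathcal K$. For $\delta>0$, let $\mathcal O_\delta$ be the set of paths for which there is $t$ with $|Y_t|>R$ and with $|Y_v|>\delta$, $|Z_v-Z_0|<M$ for all $v\le t$. This set is open. By \eqref{escape0}, $\P^0_\xi(\mathcal O_\delta)>R^{-\gamma'}$ for some $\delta>0$. By (a), the same inequality holds for the rescaled laws when $j$ is large. A path in $\mathcal O_\delta$ that starts in $\mathcal K$ belongs to $R\mathcal K$ at time $\tau_R$, since $2M\le RM$. Until then it stays in the compact set $\{\delta\le|y|\le R,\ |z|\le2M\}$. By (b), this set lies in $G_j/\rho_j$ for large $j$. So \eqref{escape} holds along the sequence, a contradiction.

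Now start from a point $x=(y,0)$ with $|y|=r_j$, under any $\P\in\mathcal P_x^{\eps_j}$. Let $i\ge1$ satisfy $R^{i-1}r_j\le\rho_*<R^ir_j$. We apply \eqref{escape} $i$ times, conditioning at the successive hitting times. The last passage covers a distance of at least $\rho_*/2$. By (P1), there is $t_*>0$, independent of $j$, such that the conditional probability of covering this distance within time $t_*$ is at most $\frac12R^{-\gamma'}$. Therefore
\begin{equation}\label{lower}
\P(\vartheta\ge t_*)\ge\tfrac12R^{-i\gamma'}\ge c\,r_j^{\gamma'}.
\end{equation}

\medskip
\noindent$\bullet$ \emph{Step 5: Conclusion.}
Insert \eqref{upper} and \eqref{lower} in \eqref{key} at the point $(v_j,x)$. This gives $m_j\,r_j^{\gamma'}\le C(r_j^\gamma+r_j^4)$, so $m_j\le Cr_j^{\gamma-\gamma'}$. This is the contradiction announced in Step 2. It proves \eqref{goal} and completes the induction. \qed

\subsection{Proof of Theorem \ref{thm:tv}}
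Suppose first that $b=0$. Existence follows from (P2), and uniqueness from Theorem \ref{thm:stab} with $\eps=0$. We may assume that $h$ is small.

\medskip
\noindent$\bullet$ \emph{Step 1: Lipschitz test functions.}
The law of $X^N$, continued beyond $T$ with the same step, belongs to $\mathcal M_x$. Its covariance is $A_t=a(X^N_{t_i})$ on $[t_i,t_{i+1})$. Put $\eps=Lh^{\eta/4}\ge h^{1/4}$. Suppose that $|X^N_t-X^N_{t_i}|\le h^{1/4}$ and $\dist(X^N_t,\Gamma)>\eps$. Then the segment between these two points avoids $\Gamma$, and $|A_t-a(X^N_t)|\le\eps$ by (HR).

So \eqref{adm} holds until the first time the displacement within a step reaches $h^{1/4}$. By (P1), this happens before $T$ with probability at most $CNe^{-c/\sqrt h}$. From that time on, continue with a solution of \eqref{sde}. The resulting law lies in $\mathcal P^\eps_x$. Theorem \ref{thm:stab} gives $\theta_1\in(0,1]$ such that
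\begin{equation}\label{liprate}
|\E_x[\varphi(X_t)]-\E_x[\varphi(X^N_t)]|\le C\|\varphi\|_{\Lip}\,h^{\theta_1},\qquad t\le T.
\end{equation}

\medskip
\noindent$\bullet$ \emph{Step 2: Borel test functions.}
Let $|f|\le1$, and let $t\in[T/2,T]$ be a grid time. Let $\delta\le1\wedge(T/4)$ be a positive multiple of $h$. We use the elementary fact that the Gaussian laws $N(x,\delta A)$ and $N(x',\delta A')$, with $A,A'\in\mathcal S_\Lambda$, are at total variation distance at most $C(|x-x'|\delta^{-1/2}+|A-A'|)$.

Start the scheme at a point $x_0$ with $\dist(x_0,\Gamma)\ge2\delta^{1/4}$. By (HR) and (P1),
$$\E|a(X^N_v)-a(x_0)|\le C\delta^{\eta/2},\qquad v\le\delta.$$
The function $u(v,x)=\E[f(x+\sigma(x_0)W_{\delta-v})]$ satisfies $|D^2u(v,x)|\le C/(\delta-v)$. Apply It\^o's formula to $u(v,X^N_v)$ on $[0,\delta-h]$, and the Gaussian estimate to the last step. We obtain
\begin{equation}\label{laststep}
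\big|\E_{x_0}[f(X^N_\delta)]-\E[f(x_0+\sigma(x_0)W_\delta)]\big|\le C\delta^{\eta/2}\big(1+\log(\delta/h)\big).
\end{equation}

Let $\chi:\R^d\to[0,1]$ be $\delta^{-1/4}$-Lipschitz, equal to $0$ where $\dist(\cdot,\Gamma)\le2\delta^{1/4}$ and to $1$ where $\dist(\cdot,\Gamma)\ge3\delta^{1/4}$. Put
$$g(x)=\chi(x)\,\E[f(x+\sigma(x)W_\delta)].$$
The Gaussian estimate and (HR) give $\|g\|_{C^\eta}\le C\delta^{-1/2}$. Combine the Markov property at time $t-\delta\ge T/4$, \eqref{laststep} and Lemma \ref{lem:anti}. For some $\theta_2>0$ we get
$$|\E_x[f(X^N_t)]-\E_x[g(X^N_{t-\delta})]|\le C\delta^{\theta_2}\log(1/h).$$
The same bound holds for $X^{2N}$, with the same function $g$. By \eqref{liprate} and (P4),
$$|\E_x[f(X^N_t)]-\E_x[f(X^{2N}_t)]|\le C\big(\delta^{\theta_2}\log(1/h)+\delta^{-1/2}h^{\eta\theta_1}\big).$$
Choose $\delta\in[h^{\eta\theta_1},2h^{\eta\theta_1}]$. The right-hand side is then at most $Ch^{\theta}$ for some $\theta>0$.

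Summing over successive doublings of $N$, we see that the laws of $X^{2^lN}_t$ converge in total variation as $l\to\infty$. Their limit is within $Ch^\theta$ of the law of $X^N_t$. By \eqref{liprate}, this limit is the law of $X_t$. The theorem is proved for $b=0$.

\medskip
\noindent$\bullet$ \emph{Step 3: Removal of the drift.}
For general $b$, existence and uniqueness follow from Girsanov's theorem. For the rate we add one coordinate. Let $K=\Lambda^3+1\ge|\sigma^{-1}b|^2+1$, and let $B$ be a scalar Brownian motion independent of $W$. Consider the driftless system
$$d\bar X=\sigma(\bar X)\,dW,\qquad dV=(\sigma^{-1}b)(\bar X)\cdot dW+\big(K-|\sigma^{-1}b|^2(\bar X)\big)^{1/2}dB,$$
started at $(x,0)$. Its diffusion matrix is
$$\begin{pmatrix}a&b\\ b^*&K\end{pmatrix}.$$
This matrix is uniformly elliptic, since $K-b^*a^{-1}b\ge1$. It satisfies (HR) and (HG$_n$) with the interface $\Gamma\times\R$, after enlarging $L$.

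Let $\pi$ and $\pi^N$ be the laws at time $t$ of this system and of its Euler scheme. In both, the last coordinate is a Brownian motion with variance $Kt$. Girsanov's theorem, applied to the diffusion and to the scheme, gives
$$\E_x[f(X_t)]-\E_x[f(X^N_t)]=\int f(\xi)\,e^{v-Kt/2}\,(\pi-\pi^N)(d\xi,dv).$$
By the Cauchy--Schwarz inequality, the right-hand side is at most $C\|f\|_\infty\|\pi-\pi^N\|_{TV}^{1/2}$ in absolute value. The driftless case concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:low}}
Let $D=\{|x'|>|x''|\}$. For $\delta\in(0,1)$, to be chosen below, let
$$\sigma=\sigma_+:=\mathrm{diag}(1,1,\delta,\delta)\ \text{ on }D,\qquad\sigma=\mathrm{diag}(\delta,\delta,1,1)\ \text{ elsewhere}.$$
Theorem \ref{thm:tv} applies, since $\Gamma$ is algebraic. Write $\bar x=(x'',x')$. Take a nonzero $f\in C_c^\infty(\R^4)$ depending only on $(|x'|,|x''|)$, with $f(\bar x)=-f(x)$ and $f\ge0$ on $D$.

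Let $u(t,x)=\E_x[f(X_t)]$. By uniqueness in law and (P3), $u$ is continuous and has the same symmetries as $f$. In particular it vanishes on $\Gamma$. By the strong Markov property, $u(t,x)$ is, for $x\in D$, the expectation of $f$ for the process $x+\sigma_+W$ killed on leaving $D$. As $D$ is connected, $u>0$ on $(0,\infty)\times D$.

\medskip
\noindent$\bullet$ \emph{Step 1: Slow decay of $u$ at the vertex.}
Let $\mathcal K_\rho=\{|x'|=\rho,\ |x''|\le\rho/4\}$. A planar Brownian motion started at radius $\rho$ reaches radius $R\rho$ before $\rho/2$ with probability $p=\log2/\log(2R)$. Fix $R\ge2$ with $p/4\ge R^{-2\theta}$. Choose $M$ such that this passage occurs before time $M\rho^2$ with probability at least $p/2$. Then choose $\delta$ such that $\delta$ times a planar Brownian motion moves less than $\rho/4$ up to time $M\rho^2$ with probability at least $1/2$. By scaling, $M$ and $\delta$ do not depend on $\rho$.

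It follows that, from any point of $\mathcal K_\rho$, the process reaches $\mathcal K_{R\rho}$ within time $M\rho^2$ and without leaving $D$, with probability at least $R^{-2\theta}$. Fix $\rho_*$ with $M\rho_*^2\le T/4$. Starting from $\rho\le\rho_*$, iterate until the radius lies in $(\rho_*/R,\rho_*]$. This takes time at most $T/4$, and succeeds with probability at least $(\rho/\rho_*)^{2\theta}$. The function $u$ has a positive minimum on $[T/4,T]\times\bigcup_{\rho_*/R\le\rho\le\rho_*}\mathcal K_\rho$. Hence
\begin{equation}\label{slow}
u(t,x)\ge c\rho^{2\theta},\qquad x\in\mathcal K_\rho,\quad\rho\le\rho_*,\quad t\in[T/2,T].
\end{equation}

\medskip
\noindent$\bullet$ \emph{Step 2: The first step of the scheme.}
Let $e_N$ be the supremum in the theorem, with $N\ge2$. The Markov property of the scheme at time $h$ gives, for $x\in D$,
$$|u(T,x)-\E[u(T-h,x+\sigma_+W_h)]|\le2e_N .$$
Let $x\to0$ in $D$, and recall that $u(T,0)=0$. If $p_h$ denotes the density of $\sigma_+W_h$, the antisymmetry of $u$ gives
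$$2e_N\ge\int_Du(T-h,x)\,\big(p_h(x)-p_h(\bar x)\big)\,dx .$$
Since $\delta<1$, we have $p_h(x)>p_h(\bar x)$ on $D$. By scaling, the integral of this difference over $\bigcup_{\sqrt h\le\rho\le2\sqrt h}\mathcal K_\rho$ is a positive constant independent of $h$. Now \eqref{slow} yields $e_N\ge ch^\theta$ for small $h$. \qed

\section{Appendix: Some technical results}\label{sec:app}

The first lemma is the usual consequence of the Krylov--Safonov estimate.

\begin{lem}\label{lem:holder}
There are $\beta\in(0,1)$ and $C$, depending only on $d$ and $\Lambda$, such that if $u$ is $\kappa$-harmonic in a neighbourhood of $B(x,2r)$, then
$$|u(x')-u(x'')|\le C\Big(\frac{|x'-x''|}{r}\Big)^\beta\Big(\sup_{B(x,2r)}|u|+\kappa r^2\Big),\qquad x',x''\in B(x,r).$$
\end{lem}

\begin{proof}
Consider a ball $B(x_0,\rho)\subset B(x,2r)$. Let $l$ be the midpoint between the infimum and the supremum of $u$ on it. Replacing $u$ by $-u$ if necessary, we may assume that $\{u\le l\}$ fills at least half of $B(x_0,\rho/2)$. It then contains a compact set $K$ as in (P2). Start in $B(x_0,\rho/2)$ and stop on reaching $K\cup\partial B(x_0,\rho)$. By (P1) and (P2),
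$$\osc_{B(x_0,\rho/2)}u\le(1-p/2)\osc_{B(x_0,\rho)}u+\kappa\Lambda\rho^2 .$$
Iterating over dyadic radii gives the result.
\end{proof}

The next lemma lowers the order of vanishing by rescaling. It is essential that $\tilde L$ does not depend on $s$.

\begin{lem}\label{lem:loc}
Assume \textup{(HE)} and \textup{(HR)} with $b=0$, and let $n\ge1$. Let $F\in C^n(B(x,1))$ vanish on $\Gamma\cap B(x,1)$, with derivatives of order at most $n$ bounded by $L$. Let $s\in(0,1]$, and suppose that $\mu_{n-1}(x)\ge s$ or $\dist(x,\Gamma)\ge s$. Put
$$\rho=\frac{s}{4\sqrt dL},\qquad\tilde\Gamma=\{\xi\in B_1:x+\rho\xi\in\Gamma\}.$$
There is a matrix $\tilde a$, equal to $a(x+\rho\,\cdot)$ on $B_{1/2}$, such that $(\tilde a,\tilde\Gamma)$ satisfies \textup{(HE)}, \textup{(HR)} and \textup{(HG$_{n-1}$)} with constants $\Lambda$, $\eta$ and $\tilde L=\tilde L(d,n,\Lambda,L)$.
\end{lem}

\begin{proof}
Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $B_{1/2}$ and supported in the interior of $B_1$. Set $\tilde a=\chi\,a(x+\rho\,\cdot)+(1-\chi)I$, which takes values in $\mathcal S_\Lambda$. If a segment avoids $\tilde\Gamma$, then (HR) applies to its intersection with $B_1$, which is again a segment. On the remaining part $\tilde a=I$. This gives (HR) for $\tilde a$.

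If $\dist(x,\Gamma)\ge s$, then $\tilde\Gamma$ is empty and (HG$_{n-1}$) is trivial. Otherwise $\mu_{n-1}\ge s/2$ on $B(x,2\rho)$, because $\mu_{n-1}$ is $\sqrt dL$-Lipschitz. On this ball we therefore have
$$M(x'):=\max_{|\alpha|\le n-1}\rho^{|\alpha|}|\partial^\alpha F(x')|\ge\rho^{n-1}s/2\ge\rho^n .$$
For $x',x''\in B(x,2\rho)$, Taylor's formula gives
$$M(x'')\le C\big(M(x')+L\rho^n\big)\le CM(x').$$
Consider $\tilde F=F(x+\rho\,\cdot)/M(x)$ on $B_2$. Its derivatives of order at most $n$ are bounded by $C$, and $\max_{|\alpha|\le n-1}|\partial^\alpha\tilde F|\ge1/C$. It vanishes on $\tilde\Gamma$. Multiplying it by a cutoff equal to $1$ on $B_{3/2}$ and supported in the interior of $B_2$ gives (HG$_{n-1}$).
\end{proof}

The last lemma shows that the process is unlikely to be near $\Gamma$ at a fixed time. Its one-dimensional ingredient is a known type of bound for controlled martingales, see \cite{AZ}.

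\begin{lem}\label{lem:anti}
Under \textup{(HG$_n$)} there are $\theta_3=\theta_3(\Lambda,n)>0$ and $C$ such that
$$\P(\dist(X_t,\Gamma)\le r)\le Cr^{\theta_3}$$
for all $x$, $\P\in\mathcal M_x$, $t\ge T/4$ and $r>0$.
\end{lem}

\begin{proof}
Let $\kappa=1/(2\Lambda^2)$ and $\Phi(v,\xi)=v^{-\kappa}\exp(-\xi^2/(2\Lambda v))$. A direct computation gives $-\partial_v\Phi+\frac A2\partial_\xi^2\Phi\le0$ for every $A\in[\Lambda^{-1},\Lambda]$. So, for a unit vector $e$, $p\in\R$ and $l,s>0$, the process $\Phi(s+l^2-v,\ e\cdot X_v-p)$, $v\in[0,s]$, is a supermartingale. Hence
\begin{equation}\label{small}
\P(|e\cdot X_s-p|\le l)\le C(l^2/s)^\kappa .
\end{equation}

Let $g=\partial^\alpha F$ with $|\alpha|\le n-1$. We claim that, for small $s$,
\begin{equation}\label{sheet}
\P\big(|g(X_t)|\le s,\ |\nabla g(X_t)|\ge s^{1/8}\big)\le Cs^{\kappa/4}.
\end{equation}
Condition at time $t-s$ and write $x'=X_{t-s}$. By (P1), $|X_t-x'|\le s^{3/8}$ outside an event of probability at most $C\exp(-cs^{-1/4})$. On the rest of the event in \eqref{sheet}, Taylor's formula gives
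$$|\nabla g(x')|\ge\tfrac12s^{1/8},\qquad|g(x')+\nabla g(x')\cdot(X_t-x')|\le Cs^{3/4}.$$
So the component of $X_t$ along $\nabla g(x')$ lies in an interval of length $Cs^{5/8}$ determined by $x'$. Now \eqref{small} gives \eqref{sheet}.

Finally, let $r$ be small, and put $s_0=\sqrt dLr$ and $s_{i+1}=s_i^{1/8}$. If $\dist(X_t,\Gamma)\le r$, then $\mu_0(X_t)\le s_0$ and $\mu_n(X_t)\ge1/(2L)>s_n$. So there is $i<n$ with $\mu_i(X_t)\le s_i$ and $\mu_{i+1}(X_t)>s_{i+1}$. The event in \eqref{sheet} then occurs with $s=s_i$ for some $|\alpha|=i$. A union bound over $i$ and $\alpha$ completes the proof.
\end{proof}

\end{document}
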